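# Excluding a biclique and a grid as induced minors: the tree-independence number is $2^{\Theta(\sqrt{\log n})}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Codsi, Lokshtanov, Milanič and Sivashankar conjectured that $n$-vertex graphs with neither $K_{t,t}$ nor the $t\times t$ grid as an induced minor have polylogarithmic tree-independence number. We disprove this conjecture, even for graphs of arbitrarily large girth, and determine the true answer. For every sufficiently large fixed $t$, the maximum is $2^{\Theta(\sqrt{\log n})}$. The previous bounds were $\Omega(\log n)$ and $2^{O(\log^{1-\varepsilon(t)}n)}$. Under the Exponential Time Hypothesis, the complexity of 10-Colouring on these classes is $2^{2^{\Theta(\sqrt{\log n})}}$.

## 1. Introduction

Graphs are finite and simple, and logarithms are base 2. The *tree-independence number* $\operatorname{tree-\alpha}(G)$ is the least $k$ such that $G$ has a tree decomposition in which every bag has independence number at most $k$. Let $\mathcal C_t$ be the class of graphs with neither $K_{t,t}$ nor the $t\times t$ grid as an induced minor. Using walls instead of grids only changes $t$.

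Bicliques and grids have tree-independence number polynomial in their order. The following conjecture says that they are the only induced-minor obstructions to a polylogarithmic bound.

**Conjecture** ([6]; see also [3, Conjecture 1.3] and [8]). *For every $t$ there is $d$ such that every graph in $\mathcal C_t$ with $n\ge3$ vertices has tree-independence number at most $\log^d n$.*

Polylogarithmic bounds are known for graphs with no three-path-configuration [10], for even-hole-free graphs [9], for the (theta, pyramid)-free graphs in $\mathcal C_t$ [3], and for the graphs in $\mathcal C_t$ that exclude a fixed induced star [7].

For the whole class, the layered wheels of Sintiari and Trotignon [21] give a lower bound of $\Omega(\log n)$. Chudnovsky, Codsi, Fischer and Lokshtanov [5] proved an upper bound of $2^{O(\log^{1-\varepsilon}n)}$ for bounded clique number. Chudnovsky, Codsi, E S and Lokshtanov [4] extended this to all of $\mathcal C_t$, for some $\varepsilon=\varepsilon(t)>0$. We close the gap.

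**Theorem 1.** *For every $\ell$ and all sufficiently large $n$, there is a 2-degenerate $n$-vertex graph in $\mathcal C_{10000}$ with girth at least $\ell$ and tree-independence number at least $2^{\sqrt{2\log n}-6}$.*

**Theorem 2.** *For every $t$ there is $c$ such that every $n$-vertex graph $G\in\mathcal C_t$ satisfies*
$$\operatorname{tw}(G)\le \omega(G)^c\,2^{c\sqrt{\log n}}\qquad\text{and}\qquad \operatorname{tree-\alpha}(G)\le 2^{c\sqrt{\log n}}.$$

The conjecture would have given quasi-polynomial algorithms for $r$-Colouring on $\mathcal C_t$. Under the Exponential Time Hypothesis (ETH), this consequence fails too.

**Corollary 3.** *For fixed $t$ and $r$, Maximum Weight Independent Set and $r$-Colouring can be solved on $\mathcal C_t$ in time $2^{2^{O(\sqrt{\log n})}}$. Unless ETH fails, 10-Colouring cannot be solved on $\mathcal C_{10000}$ in time $2^{2^{o(\sqrt{\log n})}}$.*

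Both theorems express one fact: multiplying the density $k$ of a minor by a large constant multiplies the number of vertices needed by $k^{\Theta(1)}$. For the lower bound (Section 3), we build a gadget that is crossed by $k$ disjoint paths but not by two anticomplete ones, using $O(k)$ smaller gadgets. For the upper bound (Sections 4–7), we show that a dense family of paths yields a family of polynomially shorter paths whose density is smaller by only a constant factor.

## 2. Preliminaries

We identify paths, which need not be induced, with their vertex sets. Two sets *touch* if they intersect or an edge joins them. Otherwise they are *anticomplete*. A *connected set* is a nonempty set inducing a connected subgraph, and its *radius* is the radius of that subgraph.

A *packing* $\mathcal P$ is a family of disjoint connected sets. Its *contact graph* $G/\mathcal P$ has vertex set $\mathcal P$, with two members adjacent when they touch. The induced minors of $G$ are exactly its contact graphs. The *density* of a graph is $|E|/|V|$.

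**Observation 2.1.** *Assign to each vertex of a graph $F$ a connected set in a graph $H$, so that adjacent vertices receive touching sets. If every vertex of $H$ lies in at most $p$ of these sets, then $\operatorname{tw}(F)+1\le p(\operatorname{tw}(H)+1)$.*

Indeed, in a tree decomposition of $H$, replace each vertex by the vertices of $F$ whose sets contain it.

We use the following results. Implicit constants may depend on $t$.

* **(A)** [20] Every graph of sufficiently large treewidth has a subgraph of maximum degree at most 3 and treewidth at least any prescribed value.
* **(B)** [15] Graphs of maximum degree $\Delta$ with no $t\times t$ grid induced minor have treewidth bounded in terms of $t$ and $\Delta$.
* **(C)** [2, Theorem 2] Graphs with no $t\times t$ grid induced minor and no $K_h$ minor have treewidth $O(h^{10})$.
* **(D)** [1, 14] Graphs with no induced subdivision of $K_{t,t}$ have average degree bounded by a polynomial in their clique number. In particular, bipartite graphs with no $K_{t,t}$ induced minor have density $O(1)$.
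* **(E)** [16] (see also [13]) A graph with $N\ge2$ vertices, $e$ edges and no $K_{t,t}$ induced minor has a separation $(A,B)$ with $|A\setminus B|,|B\setminus A|\le 2N/3$ and $|A\cap B|=O(\sqrt e\log N)$.

## 3. The lower bound

### 3.1 The construction

Fix $\ell\ge3$. For $k=2^h$, the *dyadic intervals* of $[k]$ are $[k]$, its two halves, their halves, and so on down to singletons. We define a graph $G_h$ with $k$ *inputs* and $k$ *outputs*, each numbered by $[k]$.

The graph $G_0$ is a path on $\ell$ vertices. One end is its input and the other is its output. For $h\ge1$, the graph $G_h$ is built from the following disjoint pieces:

* *Doubles* $D_1,\dots,D_k$. Each consists of two copies of $G_{h-1}$, called its *halves*. Inputs and outputs are numbered $1,\dots,k/2$ in the first half and $k/2+1,\dots,k$ in the second.
* Vertices $v_1,\dots,v_k$, called *hubs*.
* For each dyadic interval $J\ne[k]$, a copy $E_J$ of $G_{\log|J|}$, with inputs and outputs numbered in order by $J$.

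Add the following edges:

1. Join output $i$ of $D_j$ to input $i$ of $D_{j+1}$, for all $i\in[k]$ and $j<k$.
2. Join $v_j$ to every output of $D_j$ and to the input of $E_{\{j\}}$.
3. Whenever $J$ is a half of a dyadic interval $J'\ne[k]$, join output $i$ of $E_J$ to input $i$ of $E_{J'}$, for all $i\in J$.

The inputs of $G_h$ are those of $D_1$. Its outputs are those of the two graphs $E_J$ with $|J|=k/2$.

A *gadget of level $i$* is a copy of $G_i$ arising anywhere in this recursion, including $G_h$ itself. Any two gadgets are nested or disjoint. The *children* of a gadget are the halves of its doubles and its graphs $E_J$. The word "hub" refers to the hubs of all gadgets. Three facts follow directly by induction.

**(G1)** Every vertex is a hub or lies in exactly one level-0 gadget. Inputs and outputs of gadgets are, respectively, inputs and outputs of level-0 gadgets. Hubs are pairwise nonadjacent, as are outputs.

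**(G2)** Only inputs and outputs of a gadget $g$ have neighbours outside $g$. An input has at most one such neighbour, its *predecessor*. The outside neighbours of an output are at most one input, its *successor*, and at most one hub. This hub is the same for all outputs of $g$.

**(G3)** Every dyadic interval of inputs of $g$ is the input set of a gadget contained in $g$. The same holds for outputs.

We need one more fact.

**(G4)** If the outputs of $g$ have successors, these are the inputs of a gadget of the same level as $g$. If $g$ has level $i\ge1$ and its inputs have predecessors, these are the outputs of two gadgets of level $i-1$.

For the first assertion, take the largest gadget $g'$ whose outputs include those of $g$. The outputs of $g$ form a dyadic interval of outputs of $g'$. If they have successors, rule 1 or 3 matches them to a dyadic interval of inputs of a sibling of $g'$, and (G3) applies.

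For the second, take the largest gadget $g'$ whose inputs include those of $g$. Its level is positive, so any predecessors come from rule 1 or 3. Each half of the inputs of $g$ is then matched to a dyadic interval of outputs of a sibling of $g'$, and (G3) applies again.

**Lemma 3.1.** *The graph $G_h$ is 2-degenerate, has girth at least $\ell$, has at most $\ell\,2^{h(h+5)/2}$ vertices, and has a $K_{2^h}$ minor.*

*Proof.* Inputs and interior vertices of level-0 gadgets have degree at most 2. After they are deleted, outputs have degree at most 1, and the hubs are independent. So $G_h$ is 2-degenerate. The same deletion order shows that the edges outside level-0 gadgets form a forest. Hence every cycle contains a whole level-0 gadget.

Put $n_h=|V(G_h)|$. Since $n_{i+1}\ge2n_i$,
$$n_h=2kn_{h-1}+k+\sum_{i<h}2^{h-i}n_i\le(3k+2h)n_{h-1}\le2^{h+2}n_{h-1}.$$
This gives the size bound.

Inductively, $G_h$ has $k$ disjoint paths, called *lanes*, with lane $i$ joining input $i$ to output $i$. Lane $i$ follows lane $i$ of $D_1,\dots,D_i$, passes through $v_i$, and follows lane $i$ of each $E_J$ with $i\in J$. For $i<j$, the hub $v_i$ is adjacent to output $j$ of $D_i$, which lies on lane $j$. So the lanes pairwise touch. ∎

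### 3.2 Barriers

A *barrier* is a gadget or a single vertex. A *crossing* of a gadget is a path inside it from an input to an output. The only crossing of a single vertex is that vertex.

**Lemma 3.2.** *If a set $S$ contains a crossing of a barrier, then there is $v\in S$ such that $N[v]$ meets every crossing of that barrier contained in $S$. In particular, any two crossings of a barrier touch.*

*Proof.* This is trivial for single vertices and for level-0 gadgets. In any other gadget, every crossing uses one of $v_1,\dots,v_k$. Let $j$ be least with $v_j\in S$. A crossing contained in $S$ must leave $D_1\cup\dots\cup D_j$, and it can do so only from an output of $D_j$. So $v=v_j$ works. For the last assertion, let $S$ be the union of two crossings. ∎

**Lemma 3.3.** *Let $w$ be a nonnegative weighting of $V(G_h)$ with total weight greater than $\tau$, in which every vertex has weight at most $\tau$. Then $V(G_h)$ has a partition $(A,Z,B)$ such that:*

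* *$w(A)>\tau$ and $w(A\cup Z)\le12\tau$;*
* *$Z$ is a union of at most eight barriers, and every path from $A$ to $B$ contains a crossing of one of them.*

*Proof.* Choose a gadget $g$ of weight greater than $\tau$ whose level $i$ is least possible. If $i=0$, let $A$ be the shortest initial subpath of $g$ of weight greater than $\tau$. Let $Z$ consist of the at most three outside neighbours of $A$.

Suppose $i\ge1$. Put $k=2^i$ and use the notation of the construction for $g$. For a dyadic interval $J$, let $S_J$ be the union of all $D_j\cup\{v_j\}$ with $j\in J$ and all $E_{J'}$ with $J'\subseteq J$. Thus $S_{[k]}=g$.

Choose a minimal dyadic interval $J=[a,b]$ with $w(S_J)>\tau$, and put $A=S_J$. If $|J|=1$, then $A$ consists of a hub and three gadgets of level less than $i$. Otherwise $A$ consists of the two sets $S_{J'}$ for the halves $J'$ of $J$, and at most one gadget of level less than $i$. In both cases $w(A)\le4\tau$.

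Edges leave $A$ only at the inputs of $D_a$, the outputs of $D_b$, and the outputs of $E_J$ (or of $g$, if $J=[k]$). Call the last of these the *side outputs*. Using (G4), take the following barriers whenever they exist:

* the two *left gadgets*, whose outputs are the predecessors of the inputs of $D_a$ (for $a>1$ these are the halves of $D_{a-1}$);
* the two halves of $D_{b+1}$;
* the gadget whose inputs are the successors of the outputs of $E_J$, or, if $J=[k]$, the two such gadgets for the two halves of $J$;
* the at most three hubs outside $A$ adjacent to side outputs or to outputs of left gadgets.

There are at most five gadgets in this list. Each has level less than $i$ and contains a vertex outside $A$. Since $A$ is a union of children of $g$ and hubs $v_j$, each is disjoint from $A$. Let $Z$ be the union of the listed barriers and let $B$ be the remaining vertices. Then $w(Z)\le8\tau$.

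Consider a path from $A$ to $B$. We may assume that only its first vertex is in $A$ and that it avoids the listed hubs. Its second vertex is then an output of a left gadget or an input of another listed gadget. The path must leave this gadget. It cannot leave on the side where it entered, since all outside neighbours on that side are in $A$ or are listed hubs. So it contains a crossing. ∎

**Lemma 3.4.** *Neither the $145\times145$ grid nor $K_{9216,9216}$ is an induced minor of $G_h$.*

*Proof.* Suppose that the grid is the contact graph of a packing with union $S$. Give weight 1 to one *root* in each member and weight 0 to all other vertices. Apply Lemma 3.3 with $\tau=1600$. Since $145^2-12\tau>1600$, both $A$ and $B$ contain more than 1600 roots.

By Lemma 3.2, there are at most eight vertices of $S$ whose closed neighbourhoods together meet every $A$–$B$ path in $S$. These neighbourhoods meet at most 40 members of the packing. The grid rows and columns that avoid those members form a connected set omitting at most $40^2=1600$ members. So this set contains a root in $A$ and a root in $B$, a contradiction.

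Now suppose that $K_{s,s}$ is the contact graph of a packing with sides $X_1,\dots,X_s$ and $Y_1,\dots,Y_s$, where $s=9216=96^2$. For every $(i,j)$, choose $x_{ij}\in X_i$ with a neighbour in $Y_j$. Put $w(v)=|\{(i,j):x_{ij}=v\}|$, which is at most $s$. Apply Lemma 3.3 with $\tau=32s$.

Discard row $i$ if $X_i$ contains a crossing of one of the barriers, and discard column $j$ if $Y_j$ does. By Lemma 3.2, at most eight rows and eight columns are discarded. So more than $16s$ pairs $(i,j)$ with $x_{ij}\in A$ remain. They occupy more than $4\sqrt s$ rows or more than $4\sqrt s$ columns.

Take a remaining pair with $x_{ij}\in A$. No $x_{ij'}$ lies in $B$, since otherwise $X_i$ would contain an $A$–$B$ path. No $x_{i'j}$ lies in $B$, since otherwise $Y_j$ would contain the interior of an $A$–$B$ path, and hence a crossing. Therefore
$$w(A\cup Z)>4s\sqrt s=384s=12\tau,$$
a contradiction. ∎

*Proof of Theorem 1.* Take the largest $h$ with $\ell\,2^{h(h+5)/2}\le n$, so that $h>\sqrt{2\log(n/\ell)}-7/2$. Add isolated vertices to $G_h$ to reach $n$ vertices. Every tree decomposition has a bag of size at least $2^h$, and the graph is 3-colourable. So its tree-independence number is at least $2^h/3$. ∎

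**Remark.** Chudnovsky and Codsi [3] obtain logarithmic treewidth by excluding induced thetas (subdivisions of $K_{2,3}$), pyramids, large cliques, and line graphs of large subdivided walls. Their theorem fails if $K_{2,3}$ is replaced by $K_{2,6}$. For $\ell\ge4$ the graph $G_h$ is triangle-free, and it has no induced subdivision of $K_{2,6}$.

Indeed, the two vertices of degree 6 in such a subdivision would be hubs. Let one be the hub $v_j$ of a gadget, chosen so that the other lies in no gadget of lower level. At least five of the six paths start with an edge from $v_j$ to an output of $D_j$. Each of them must cross a half of $D_j$ or $D_{j+1}$, contrary to Lemma 3.2.

## 4. Routings and hitting sets

In Sections 4–7, let $t\ge2$ and $n\ge4$. The graphs under study have at most $n$ vertices, and constants never depend on $n$. In this section, $G$ has no $K_{t,t}$ induced minor and is $\kappa$-degenerate, where $\kappa\ge1$.

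A *routing* on a nonempty set $U\subseteq V(G)$ assigns to each $(u,v)\in U^2$ either a $u$–$v$ path or the empty set. A *sample* of a random routing is the set it assigns to an independent, uniformly random pair. The next lemma adapts an argument of Korhonen and Lokshtanov [16].

**Lemma 4.1.** *There is $c=c(t)$ with the following property. If a sample of a random routing is nonempty with probability at least $\varepsilon$, then two independent samples touch with probability at least $\varepsilon^c/c$.*

*Proof.* Obtain $F$ from $K_{t,t}$ by replacing each edge with a path of length 3. Let $I,J$ be the colour classes of $F$. Choose a uniformly random map $\phi:V(F)\to U$. For each edge $ij$ of $F$ with $i\in I$, draw a fresh routing and let $P_{ij}$ be the set it assigns to $(\phi(i),\phi(j))$.

Let $f(u,v)$ be the probability that $(u,v)$ receives a path. By two applications of Jensen's inequality, all the $P_{ij}$ are nonempty with probability at least
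$$\mathbb E\prod_{i\in I,\,j\in J}f(\phi(i),\phi(j))\ge\varepsilon^{|I||J|}.$$
Disjoint edges of $F$ receive independent samples. Suppose two independent samples touch with probability less than $\varepsilon^{|I||J|}/|E(F)|^2$. Then in some outcome every edge receives a path, and disjoint edges receive anticomplete paths.

For each vertex $a$ of $K_{t,t}$, let $X_a$ be the union of the paths of the edges of $F$ at $a$. These sets are connected and pairwise anticomplete. For each edge $ab$ of $K_{t,t}$, the path of its middle edge meets $X_a$ and $X_b$. It is anticomplete to every other $X_{a'}$ and to every other middle path. Take a minimal subpath of it from $X_a$ to $X_b$, and add its interior to $X_a$, where $a$ is in the first side of $K_{t,t}$. The resulting packing has contact graph $K_{t,t}$, a contradiction. ∎

**Lemma 4.2.** *If $G$ has a $K_h$ minor, then it has a packing of paths whose contact graph has density at least $\Omega(h)-1$.*

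*Proof.* Let $B_1,\dots,B_h$ be the branch sets and choose $u_i\in B_i$. For $i\ne j$, choose paths $Q_{ij}\subseteq B_i$ and $Q_{ji}\subseteq B_j$ whose union is a $u_i$–$u_j$ path. Put $Q_{ii}=\{u_i\}$.

By Lemma 4.1 and symmetry, $Q_{ij}$ touches $Q_{i'j'}$ with probability at least $1/(4c)$ when the four indices are independent and uniform. Choose $j(i)$ independently and uniformly for each $i$. The paths $Q_{i\,j(i)}$ are disjoint, and the expected number of touching ordered pairs of distinct paths is at least $h^2/(4c)-h$. ∎

**Lemma 4.3.** *Let $U\subseteq V(G)$, let $R\ge1$ be an integer, and let $0<\varepsilon\le1$. There is a set $Z$ of size $(\kappa R\log n/\varepsilon)^{O(1)}$ such that at most $\varepsilon|U|^2$ pairs in $U^2$ are joined in $G-Z$ by a path with at most $R$ vertices.*

*Proof.* Call a path *short* if it has at most $R$ vertices. With $c$ from Lemma 4.1, put $\eta=\varepsilon^c/(4c\kappa R)$ and $K=\lceil R\log n/\eta\rceil$. Suppose that no set of size at most $K$ works. Call a routing *admissible* if it uses only short paths and assigns paths to at least $\varepsilon|U|^2$ pairs.

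Let $z$ be any probability distribution on $V(G)$. Short paths have at most $n^R$ distinct vertex sets, and $n^Re^{-\eta K}<1$. So with positive probability, $K$ independent samples from $z$ hit every short path of $z$-weight greater than $\eta$. By our supposition, there is therefore an admissible routing all of whose paths have $z$-weight at most $\eta$.

By the minimax theorem, there is a random admissible routing whose sample $P$ satisfies $p_x:=\Pr[x\in P]\le\eta$ for every vertex $x$. Also $\sum_xp_x\le R$. Orient $G$ with out-degrees at most $\kappa$. Two independent samples then touch with probability at most
$$\sum_xp_x^2+2\sum_{xy\in E(G)}p_xp_y\le(1+2\kappa)R\eta<\varepsilon^c/c.$$
This contradicts Lemma 4.1. ∎

**Lemma 4.4.** *Let $M,R\ge1$ be integers. Let $\mathcal X$ be a family of connected sets of radius at most $R$, with no $M+1$ pairwise anticomplete members. Then some set of $(\kappa MR\log n)^{O(1)}$ vertices meets every member of $\mathcal X$.*

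*Proof.* Fix a centre for each member. We build the hitting set in rounds. Let $U$ be the set of centres of members not yet hit. Apply Lemma 4.3 to $U$, with $4R+3$ in place of $R$ and $\varepsilon=1/(4M^2)$. Add the resulting set $Z$ to the hitting set. Let $U'\subseteq U$ be the set of centres of members that are still not hit.

Among these members, take a maximal pairwise anticomplete subfamily. Every vertex of $U'$ is within distance $2R+1$ in $G-Z$ of one of its at most $M$ centres. Hence at least $|U'|/M$ vertices of $U'$ are pairwise within distance $4R+2$ in $G-Z$. So $(|U'|/M)^2\le\varepsilon|U|^2$, that is, $|U'|\le|U|/2$. After at most $1+\log n$ rounds, every member is hit. ∎

## 5. Packings that no ball meets often

We show that if every large ball meets at most $d$ members of a packing, then the contact graph has treewidth $O(d)$. Theorem 2 depends on losing only a constant factor here.

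**Lemma 5.1.** *Let $X$ be a connected set in a graph, let $\emptyset\ne T\subseteq X$, and let $s\ge1$ be an integer. There is a connected set $X^*\supseteq T$ such that:*

* *every vertex of $X^*$ is within distance $s\log n$ of $X$;*
* *every ball of radius $s$ contains at most $12s|T|$ vertices of $X^*$.*

*Proof.* In the component containing $X$, put $w(v)=2^{\operatorname{dist}(v,X)/s}$. Let $X^*$ be a union of minimum-weight paths from one fixed vertex of $T$ to each vertex of $T$. Each of these paths has weight at most $|X|\le n$, which proves the first property.

On the ball $B(v,s)$, all weights lie between $w(v)/2$ and $2w(v)$. The first and last vertices of one of our paths in this ball can be joined through $v$ by a walk of weight at most $2(2s+1)w(v)$. By minimality, the path has at most $4(2s+1)\le12s$ vertices in the ball. ∎

We next recall the exponential-shift clustering of Miller, Peng and Xu [19]; see also [18]. In a finite metric space, give each point $x$ an independent exponential random variable $\xi_x$ of rate $\beta$. Put $v$ in the *cell* of the point $x$ that maximises the *score* $\xi_x-\operatorname{dist}(x,v)$. Almost surely there are no ties. The following properties hold.

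**(S1)** Every point in the cell of $x$ is within distance $\xi_x$ of $x$. In a graph metric, the cell contains the shortest paths from $x$ to its points.

**(S2)** If the cell of $x$ meets $B(v,s)$, then the score of $x$ at $v$ is within $2s$ of the highest score at $v$.

**(S3)** Fix $v$ and a set $W$ of points. The probability that $j+1$ points of $W$ have scores at $v$ within $2s$ of the highest score in $W$ is at most $(2s\beta)^j$.

Properties (S1) and (S2) follow from the triangle inequality and $\xi_v\ge0$. For (S3), condition on the $(j+1)$st highest score in $W$ and on which $j$ points exceed it. Their scores are then independent. By memorylessness, each exceeds that value by at most $2s$ with probability at most $2s\beta$.

We combine this clustering with the Lovász Local Lemma, in the spirit of Krauthgamer and Lee [17].

**Lemma 5.2.** *Let $a$ be a positive integer and let $r$ be sufficiently large in terms of $a$. Suppose every ball of radius $r$ in a graph $H$ has at most $r^a$ vertices. Then $V(H)$ has a partition into connected sets of radius at most $r$ such that every ball of radius $r^{1/4}$ meets at most $4a+1$ parts.*

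*Proof.* Cluster each component with $\beta=r^{-1/2}$. Let $\mathcal E_v$ be the event that $\xi_v>r/4$, or that the event in (S3) occurs with $W=B(v,r/2)$, $s=r^{1/4}$ and $j=4a+1$. Then
$$\Pr[\mathcal E_v]\le e^{-\sqrt r/4}+(2r^{-1/4})^{4a+1}\le\frac1{e\,r^a}.$$
The event $\mathcal E_v$ depends only on the shifts in $B(v,r/2)$. So it is mutually independent of the events $\mathcal E_u$ with $u\notin B(v,r)$. By the Local Lemma, with positive probability none of these events occurs.

In that case, by (S1), the nonempty cells are connected and have radius at most $r/4$. A cell meeting $B(v,r^{1/4})$ has its centre in $B(v,r/2)$. By (S2), there are at most $4a+1$ such cells. ∎

**Proposition 5.3.** *For all positive integers $t,a$ there is $q=q(t,a)\ge1$ with the following property. Let $G$ have no $t\times t$ grid induced minor, and let $r\ge\max(q,\log^5n)$ be an integer. Let $\mathcal P$ be a nonempty packing with at most $r^a$ members. If every ball of radius $r^2$ meets at most $d$ members of $\mathcal P$, then $\operatorname{tw}(G/\mathcal P)<qd$.*

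*Proof.* Represent each edge of $G/\mathcal P$ by one edge of $G$. For $X\in\mathcal P$, let $T_X$ be the set of ends of representing edges in $X$, or a single vertex of $X$ if there are none. Then $|T_X|\le r^a$. Apply Lemma 5.1 with $s=r$ to obtain $X^*$, and let $H=G[\bigcup_XX^*]$.

Every ball of radius $r$ in $H$ has at most $12r^{2a+1}\le r^{2a+2}$ vertices. Lemma 5.2 gives a partition $\Pi$ of $V(H)$ into connected sets of radius at most $r$, such that every ball of radius $r^{1/4}$ in $H$ meets at most $\mu=8a+9$ parts.

If a part meets $X^*$, then $X$ is within distance $r+r\log n\le r^2$ of its centre in $G$. So each part meets at most $d$ of the sets $X^*$. Assign to each $X$ the set of parts that meet $X^*$. Observation 2.1 gives
$$\operatorname{tw}(G/\mathcal P)+1\le d\,(\operatorname{tw}(H/\Pi)+1).$$

It remains to bound $\operatorname{tw}(H/\Pi)$ in terms of $t$ and $a$. By (A), it suffices to bound the treewidth of every subgraph $F$ of $H/\Pi$ with maximum degree at most 3.

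Represent the edges of $F$ by edges of $H$. As before, this gives between one and three terminals in each part $Y\in V(F)$. Apply Lemma 5.1 in $H$ with $s=1$ to obtain $Y^*$, and let $H'=H[\bigcup_YY^*]$.

Since $1+\log n\le r^{1/4}$, every closed neighbourhood in $H$ meets at most $\mu$ of the sets $Y^*$. It contains at most 36 vertices of each. So $H'$ is an induced subgraph of $G$ with maximum degree at most $36\mu$, and its treewidth is bounded by (B). Finally, Observation 2.1 gives $\operatorname{tw}(F)+1\le\mu(\operatorname{tw}(H')+1)$. ∎

## 6. The treewidth bound

**Lemma 6.1.** *Let $Q$ be a graph of density $D\ge1$ with no denser subgraph and no $K_{t,t}$ induced minor. Then $Q$ has a nonempty induced subgraph with minimum degree at least $D/2$ and $O(D\log^4n)$ vertices.*

*Proof.* Put $\gamma=1/(12\log n)$. By (E), there is $N_0=O(D\log^4n)$ such that every induced subgraph with $N>N_0$ vertices has a separation $(A,B)$ with $|A|,|B|\le3N/4$ and $|A|+|B|\le(1+\gamma)N$.

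Split $Q$ recursively in this way until all pieces have at most $N_0$ vertices. The depth is at most $3\log n$, so the total size of the pieces is at most $e^{1/4}|V(Q)|<2|V(Q)|$. Every edge lies in a piece. Hence some piece has density at least $D/2$, and it has an induced subgraph of minimum degree at least $D/2$. ∎

Fix a $\kappa$-degenerate graph $G\in\mathcal C_t$, where $\kappa\ge1$. Let $\rho(L)$ be the maximum density of $G/\mathcal P$ over all nonempty packings $\mathcal P$ of paths with at most $L$ vertices each.

**Proposition 6.2.** *There is $C=C(t)\ge2$ such that, for all positive integers $m$ and $L$,*
$$\rho(mL)\le C\rho(L)+(\kappa m\log n)^C.$$

*Proof.* Let $c$ be a positive integer that bounds the exponent in Lemma 4.4, the implicit constant in Lemma 6.1, and the bipartite density in (D). Put $b=5c+2$ and $q=q(t,b+1)$. Choose $C$ sufficiently large in terms of these constants.

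Suppose that $D=\rho(mL)$ violates the inequality. Put
$$r=\lfloor D^{1/b}\rfloor,\qquad d=\lfloor D/(20q)\rfloor,\qquad K=r^{b-2}.$$
Since $C$ is large and $\log n\ge2$, we have
$$r\ge(1000\,cq\kappa m\log n)^5,\qquad r^b\le D\le2r^b,\qquad d\ge\frac{r^b}{40q},\qquad c(2\rho(L)+1)\le\frac d8.\tag{1}$$

By Lemma 6.1, there is a nonempty packing $\mathcal P$ of paths, each with at most $mL$ vertices, such that $G/\mathcal P$ has minimum degree at least $D/2$ and
$$|\mathcal P|\le cD\log^4n\le r^{b+1}.$$

**Step 1: a random split.** Colour the paths of $\mathcal P$ red or blue, independently and uniformly. Let $G_{\rm red}$ be the subgraph induced by the union of the red paths. We claim that with positive probability both of the following hold.

(i) Every path has at least $D/8$ red neighbours in $G/\mathcal P$.

(ii) For every $Z\subseteq V(G)$ with $|Z|\le K$, every ball of radius $r^2$ in $G_{\rm red}-Z$ that meets at least $d$ paths touches at least $d/4$ blue paths.

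By Hoeffding's inequality, (i) fails with probability at most $ne^{-D/16}$.

For (ii), fix $Z$ and a vertex $v\in\bigcup\mathcal P\setminus Z$. Reveal the colour of the path containing $v$, and stop if it is blue. Otherwise let $B_i$ be the ball of radius $i$ about $v$ in $G_{\rm red}-Z$. For $i=0,\dots,r^2$ in turn, reveal the colours of all unrevealed paths touching $B_i$. These colours determine $B_{i+1}$.

The revealed paths are exactly those touching $B_{r^2}$. Their colours, listed in order of revelation and padded with fresh coin flips, are independent fair coin flips. If (ii) fails for $Z$ and $v$, then fewer than $d/4$ of the first $d$ flips are blue. This has probability at most $e^{-d/8}$.

By (1), $ne^{-D/16}+(n+1)^{K+1}e^{-d/8}<1$. This proves the claim. Fix a colouring satisfying (i) and (ii).

**Step 2: there are few anticomplete heavy sets.** Call a connected set in $G_{\rm red}$ *heavy* if it has radius at most $r^2$ and touches at least $d/4$ blue paths. Suppose there are $M$ pairwise anticomplete heavy sets.

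Cut each blue path into at most $m$ *segments* with at most $L$ vertices each. Every subgraph of the contact graph of the segments has density at most $\rho(L)$. So the segments split into at most $2\rho(L)+1$ classes, each pairwise anticomplete.

Each class, together with the $M$ heavy sets, is a packing with a bipartite contact graph. Apply (D) to each class and sum over the classes:
$$\frac{Md}4\le c\big((2\rho(L)+1)M+m|\mathcal P|\big)\le\frac{Md}8+cm\,r^{b+1}.$$
Hence $M\le320\,cqm\,r\le r^2$.

**Step 3: removing the heavy sets.** By Lemma 4.4, some set $Z$ of size at most $(\kappa r^4\log n)^c\le r^{5c}=K$ meets every heavy set. Let $\mathcal P'$ consist of the red paths that avoid $Z$. By (i), $\mathcal P'$ is nonempty, and its contact graph has minimum degree at least $D/8-K>qd$. So that graph has treewidth greater than $qd$.

No ball of radius $r^2$ in $G_{\rm red}-Z$ is heavy. By (ii), each such ball meets fewer than $d$ paths. The same therefore holds for the balls of its induced subgraph $G[\bigcup\mathcal P']$. Proposition 5.3, applied to that subgraph with $a=b+1$, gives $\operatorname{tw}(G/\mathcal P')<qd$. This is a contradiction. ∎

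*Proof of the treewidth bound in Theorem 2.* By (D), we may take $\kappa=\omega(G)^{O(1)}$. Put $j=\lceil\sqrt{\log n}\,\rceil$ and $m=2^j$, so that $m^j\ge n$. Since $\rho(1)\le\kappa$, applying Proposition 6.2 $j$ times gives
$$\rho(n)\le2C^j(\kappa m\log n)^C=\kappa^C\,2^{O(\sqrt{\log n})}.$$
By Lemma 4.2, every clique minor of $G$ has order $O(\rho(n)+1)$. Now apply (C). ∎

## 7. The tree-independence bound

The second bound in Theorem 2 follows from the first and the next proposition. A reduction of this kind, using containers and linear programming, is due to Chudnovsky, E S and Lokshtanov [8]. We include a short proof of the version we need.

**Proposition 7.1.** *For every $t$ there is $c$ with the following property. Suppose that $G$ has no induced $K_{t,t}$, and that every induced subgraph of $G$ with clique number at most $c\log^2n$ has treewidth less than the integer $k$. Then $\operatorname{tree-\alpha}(G)\le(k\log n)^{O(1)}$.*

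*Proof.* We find $p=(k\log n)^{O(1)}$ with the following property. Every connected induced subgraph with $N\ge2$ vertices has a set $S$ with $\alpha(S)\le p$ whose deletion leaves components of size at most $(1-1/p)N$.

This suffices. Recursing on the components takes $O(p\log n)$ levels, and the unions of the separators along the branches form a tree decomposition. So assume that $G$ is connected and has $N\ge2$ vertices.

**Containers.** For $U\subseteq V(G)$, we define a family $\mathcal F(U)$ such that every clique in $U$ lies in a member. Put $\mathcal F(\emptyset)=\{\emptyset\}$. For nonempty $U$, let
$$T=\Big\{v\in U:|N[v]\cap U|>\big(1-\tfrac1{2t}\big)|U|\Big\}.$$

* Suppose $T$ contains an independent set of size $t$. The set $W$ of its common neighbours in $U$ has $|W|>|U|/2$ and $\alpha(W)<t$. Put $\mathcal F(U)=\{W\cup F:F\in\mathcal F(U\setminus W)\}$.
* Otherwise, put $\mathcal F(U)=\{T\}\cup\bigcup_{v\in U\setminus T}\mathcal F(N[v]\cap U)$.

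The recursion has depth $O(\log n)$. Let $\mathcal F$ consist of $\mathcal F(V(G))$ and all singletons. Then $\log|\mathcal F|=O(\log^2n)$, and every member has independence number at most some $a=O(\log n)$.

**A game.** One player chooses a routing that assigns an induced path to every pair in $V(G)^2$. The other chooses $F\in\mathcal F$ and receives the fraction of pairs whose path meets $F$. Let $\theta>0$ be the value of this game. We claim that $1/\theta\le(k\log n)^{O(1)}$.

Put $s=\lfloor\theta^{-1/2}\rfloor$, and assume $s\ge2$. Map the vertices of the $s\times s$ grid independently and uniformly to $V(G)$. For each grid edge, join the images of its ends using a fresh copy of an optimal random routing.

The grid edges split into four matchings, each of size at most $1/\theta$. Within one matching the paths are independent, and each meets a given $F$ with probability at most $\theta$. By Chernoff's bound and a union bound, in some outcome every $F\in\mathcal F$ meets at most $\Lambda=O(\log^2n)$ paths.

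An induced path meets a clique in at most two vertices. So the union of our paths induces a graph with clique number at most $2\Lambda$. For suitable $c$, this graph has treewidth less than $k$. Assign to each grid vertex the union of the paths of its incident edges. Observation 2.1 gives $s+1\le2\Lambda k$, which proves the claim.

**Rounding.** Let $(x_F)$ be an optimal distribution for the second player. Let $\operatorname{cost}(u,v)\le1$ be the minimum of $\sum_{F:\,F\cap P\ne\emptyset}x_F$ over all $u$–$v$ paths $P$. The average cost over $V(G)^2$ is at least $\theta$.

Obtain $(y_F)$ from $(x_F)$ by adding $1/n$ on each singleton, so that $\sum_Fy_F\le2$. Put $\lambda(v)=\sum_{F\ni v}y_F\in[1/n,2]$, and give each edge $uv$ length $\lambda(u)+\lambda(v)$. In the resulting metric, for $u\ne v$,
$$\operatorname{cost}(u,u)\le\operatorname{cost}(u,v)\le\operatorname{dist}(u,v).$$

Apply exponential-shift clustering with $\beta=8\ln n/\theta$. For each edge whose ends lie in different cells, put an end with the larger $\lambda$-value into $S$.

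For integers $0\le j\le1+\log n$, let $V_j=\{v:2^{-j}<\lambda(v)\le2^{1-j}\}$. A maximal independent subset of $F\cap V_j$ has at most $a$ vertices and dominates $F\cap V_j$. If $S$ meets $F\cap V_j$, then the ball of radius $8\cdot2^{-j}$ about one of these vertices meets two cells. By (S2) and (S3), this has probability at most $16a\beta2^{-j}$.

Every independent set $I\subseteq S$ satisfies
$$|I|\le\sum_j2^j\sum_Fy_F\,|I\cap F\cap V_j|\le a\sum_j2^j\sum_Fy_F\,\mathbf 1[S\cap F\cap V_j\ne\emptyset].$$
Hence $\mathbb E\,\alpha(S)=O(a^2\beta\log n)$. With probability at least $1-1/n\ge3/4$, all shifts are at most $\theta/4$. By Markov's inequality, in some outcome $\alpha(S)\le(k\log n)^{O(1)}$ and every cell has diameter at most $\theta/2$.

Each component $Q$ of $G-S$ lies in one cell. If $|Q|\ge2$, then all pairs in $Q^2$ have cost at most $\theta/2$. So $\theta\le\theta/2+1-(|Q|/N)^2$, which gives $|Q|\le(1-\theta/4)N$. This bound also holds when $|Q|=1$. ∎

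This completes the proof of Theorem 2.

## 8. Proof of Corollary 3

The algorithms follow from Theorem 2 as in [4]. If $\operatorname{tree-\alpha}(G)\le k$, then a tree decomposition with independence number at most $8k$ can be found in time $2^{O(k^2)}n^{O(k)}$ [11]. Maximum Weight Independent Set can then be solved in time $n^{O(k)}$ [12]. For $r$-Colouring, reject if some bag has more than $8kr$ vertices, and otherwise use standard dynamic programming.

For the lower bound, take a 3-CNF formula. Let $k=2^h$ be the least power of 2 that is at least its total number of variables, clauses and literal occurrences. We define a list-colouring instance on $G_h$, with $\ell=3$.

Assign distinct hubs among $v_1,\dots,v_k$ to the variables and clauses. A variable gets the list $\{1,2\}$, representing its truth values. A clause gets the list $\{1,2,3\}$, representing its literals.

Give each literal occurrence its own index $i\in[k]$. Let $v_j$ and $v_{j'}$, with $j<j'$, be the hubs of its variable and its clause, in some order. Its *wire* goes from $v_j$ to output $i$ of $D_j$, follows lane $i$ of $D_{j+1},\dots,D_{j'}$, and ends at $v_{j'}$. The wires are internally disjoint. Label the edges of each wire as follows:

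* the edge at the clause gets the colour representing the literal;
* the edge at the variable gets the colour that falsifies the literal;
* the two edges at each internal hub get 4 and 5;
* all other edges get 6 or 7, with consecutive labels distinct.

Give each internal vertex of a wire the list consisting of the labels of its two wire edges. These labels are distinct, because a non-hub has at most one neighbouring hub. A colouring of the two ends extends to the wire exactly when at least one end avoids the label of its wire edge.

Give all remaining vertices singleton lists from $\{8,9,10\}$, according to a proper 3-colouring of $G_h$.

Consider a non-wire edge whose ends both have lists in $\{1,\dots,7\}$. A non-hub end has two wire edges, so it has degree 3 and is an output. By (G1), the edge therefore joins an output to its unique neighbouring hub. The output has list $\{6,7\}$, while the hub's list lies in $\{1,\dots,5\}$. Thus non-wire edges impose no constraint, and the instance is colourable exactly when the formula is satisfiable.

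Add a clique on ten vertices, one for each colour, and join each old vertex to the colours missing from its list. This gives an equivalent instance of 10-Colouring with $n=2^{O(\log^2k)}$ vertices. The ten new vertices meet at most ten members of any packing, so Lemma 3.4 shows that the graph lies in $\mathcal C_{10000}$. An algorithm running in time $2^{2^{o(\sqrt{\log n})}}$ would thus decide 3-SAT in time $2^{k^{o(1)}}$, contrary to ETH. ∎
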